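\documentclass[aps,prd,amsmath,amssymb,twocolumn,nofootinbib]{revtex4-2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}
\newcommand{\prf}{\smallskip\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Eccentricity Reduction Without Fitting for Quasicircular Binary Evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical simulations of quasicircular compact binaries are prepared by
measuring the eccentricity of a short trial evolution and correcting the
initial data. The current measurement is a fit with three nonlinear
parameters, whose stability is known only empirically. We replace the fit by a
closed formula. Parity forces the noneccentric motion to repeat every half
orbit up to a slow drift, even when the spins precess. Repeated half-orbit
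differences of the orbital frequency therefore remove that motion to any
desired order, with no post-Newtonian model, and two quadratic forms in the
differences give the eccentricity. We prove an error bound that holds down to
zero eccentricity. The spurious dependence on window placement caused by
orbital decay is first order in the inspiral rate for the fit, and of
arbitrarily high order for the new formula. We also give a correction step
that provably converges to within a constant factor of the lowest eccentricity
any algorithm can guarantee. The results are analytic and have not been tested
on simulations.
\end{abstract}

\maketitle

\section{Introduction}

Gravitational radiation circularizes compact binaries~\cite{Peters}, so most
waveforms requested from numerical relativity (NR) are quasicircular. The
initial velocities that produce such an inspiral are not known exactly.
Post-Newtonian (PN) predictions refer to a different gauge, and junk radiation
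alters the orbit at the start of each run. NR codes therefore iterate: they
evolve a few orbits, measure the eccentricity, correct the velocities, and
restart~\cite{Pfeiffer,Buonanno,Purrer,Ramos}.

The measurement is usually a nonlinear fit. Habib, Scheel, and
Teukolsky~\cite{HST} made it much less sensitive to the choice of time window.
They combined variable projection, a low-pass filter, and a spectral guess for
the radial frequency, which cut the nonlinear search from nine dimensions to
three. The remaining search still has local minima and has no error bound.
They left open how many iterations are needed and how low an eccentricity can
be reached.

Other recent work addresses neighboring problems. Tommasini \emph{et
al.}~\cite{Tommasini} learn the starting parameters from earlier simulations
and reach $e\lesssim10^{-3}$ in at most one iteration, keeping the measurement
of Ref.~\cite{HST}. References~\cite{Knapp,Nee} target nonzero eccentricities
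by fitting PN or effective-one-body models. Reference~\cite{Shaikh} filters
spin-induced oscillations out of waveforms before measuring eccentricity.

Here we show that the fit can be dispensed with, and we answer both open
questions under stated assumptions on the dynamics. Several ingredients are
borrowed. Parity is a familiar constraint on precessing
waveforms~\cite{Boyle,Estelles}, and comparing points half an orbit apart is
the classical way to detect eccentricity in eclipsing binaries. Setting a high
derivative to zero is a known way to locate a slow manifold~\cite{Gear,Burby}.
Our quadratic forms are discrete Hirota derivatives~\cite{Hirota}, related to
the energy operators of signal processing~\cite{Kaiser,MKQ,MP}. The correction
step is the chord method~\cite{Kelley}. To our knowledge, the resulting
estimator and its error bounds are new.

Section~\ref{sec:methods} reviews the current method and constructs the new
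one. Section~\ref{sec:robust} proves the bounds and evaluates them for a
typical binary, and Sec.~\ref{sec:conc} summarizes. Units are such that
$G=c=1$; below, the letter $c$ denotes a cosine.

\section{Methods}
\label{sec:methods}

\subsection{Current eccentricity reduction method}

Let $\vec r$ be the coordinate separation, $M$ the total mass, and
$\Omega=|\vec r\times\dot{\vec r}|/r^2$ the orbital frequency. In
Ref.~\cite{HST}, the filtered $\dot\Omega(t)$ is fit to
\begin{equation}
\dot\Omega=A(T_c-t)^{-11/8}+C\cos(\omega t+at^2+\phi_0),
\label{eq:fit}
\end{equation}
which requires guesses for $T_c$, $\omega$, and $a$. The eccentricity is
$e=C/(2\Omega_0\omega)$, that is, half the fractional amplitude of the
oscillation in $\Omega$. At fixed initial separation $r_0$, the updates
are~\cite{Buonanno}
\begin{equation}
\frac{\Delta\dot r_0}{r_0}=\frac{C\cos\phi_0}{2\Omega_0},\qquad
\Delta\Omega_0=-\frac{C\omega\sin\phi_0}{4\Omega_0^2}.
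\label{eq:old}
\end{equation}
Two limitations remain even for noiseless data and a fully converged fit.

First, the true amplitude $C$ drifts. At leading PN order
$e\propto\Omega^{-19/18}$~\cite{Peters}, so $C\propto\Omega^{17/18}$. Let
$\vartheta\in[-\Theta,\Theta]$ be the radial phase measured from the window
center. Take the data to be a trend plus
$C(1+\gamma\vartheta)\cos(\vartheta+\psi)$, where
$\gamma=\frac{17}{18}\dot\Omega/\Omega^2$ at this order. For a window short
compared with $T_c$, the two trend parameters describe a straight line.

To first order in $\gamma$, the fit changes by the orthogonal projection of
$C\gamma\vartheta\cos(\vartheta+\psi)$ onto the span of $\cos(\vartheta+\psi)$,
$1$, $\vartheta/\Theta$, and $(\vartheta/\Theta)^l\sin(\vartheta+\psi)$ with
$l=0,1,2$. Use the inner product $\Theta^{-1}\int d\vartheta$. Integration by
parts shows that the cosine is orthogonal to the other five functions up to
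$O(1/\Theta)$, and that all six overlaps with the perturbation are
$O(C\gamma)$. The Gram matrix has a nonsingular limit. Hence
$\delta\omega/\omega=O(\gamma/\Theta)$, and
\begin{align}
\frac{\delta e}{e}&=\frac{\gamma}{\Theta}\int_{-\Theta}^{\Theta}
\vartheta\cos^2(\vartheta+\psi)\,d\vartheta+O(\gamma/\Theta)\nonumber\\
&=\frac{\gamma}{2}\cos2\Theta\,\sin2\psi+O(\gamma/\Theta).
\label{eq:fitripple}
\end{align}
Sliding the window advances $\psi$, so the measured $e$ oscillates. We call
this oscillation the \emph{ripple}. It is first order in the inspiral rate and
does not decay for longer windows. The exact first-order coefficient is
analytic in $\Theta$, so its dependence on $\psi$ can vanish only at isolated
window lengths.

Second, Eq.~\eqref{eq:old} is Newtonian. Consider a test mass in Schwarzschild
spacetime, with $x=M/r$ and $k\equiv\omega/\Omega=\sqrt{1-6x}$. Along a
geodesic $\Omega\propto(1-2M/r)/r^2$, so $\delta\Omega/\Omega=-\mu\,\delta r/r$
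with $\mu=2(1-3x)/(1-2x)$. Circular orbits have $\Omega_c\propto r^{-3/2}$. The
error in the initial frequency is therefore
\begin{equation}
\Omega_0-\Omega_c(r_0)=\Big(1-\frac{3}{2\mu}\Big)\delta\Omega(0)
=\frac{k^2\,\delta\Omega(0)}{4(1-3x)}.
\end{equation}
Equation~\eqref{eq:old} subtracts $k^2\delta\Omega(0)/4$. Each iteration thus
leaves a fraction $3x\approx0.2$ of this error, however small $e$ has become.

\subsection{Closed-form algorithm for eccentricity measurement}

\subsubsection{Half-orbit symmetry}

We make two assumptions about the motion after junk radiation has passed.

(i) The variables $(\vec r,\dot{\vec r},\vec S_1,\vec S_2)$ obey smooth
autonomous equations. These are covariant under rotations and under the
inversion $(\vec r,\dot{\vec r},\vec S_i)\to(-\vec r,-\dot{\vec r},\vec S_i)$.

(ii) The equations are a perturbation, of size $\varepsilon$, of conservative
planar motion with stable circular orbits and $0<k<2$. The parameter
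$\varepsilon$ counts radiation reaction, precession, and spin-spin couplings.
Other relativistic terms need not be small.

The usual local PN and effective-one-body equations have this form, but we
never use their coefficients. Departures of an NR trajectory from (i) and (ii)
will be counted as noise.

Let $\theta=\int\Omega\,dt$, and let a prime denote $d/d\theta$. Introduce the
triad $\hat n=\vec r/r$, $\hat L\propto\vec r\times\dot{\vec r}$,
$\hat\lambda=\hat L\times\hat n$. By rotational covariance, the variables $r$,
$\dot r$, $\Omega$, $\vec S_i\cdot\hat L$, and
$\Sigma_i=\vec S_i\cdot(\hat n+i\hat\lambda)$ obey closed equations. Inversion
sends $\Sigma_i\to-\Sigma_i$ and fixes the rest.

Now write $\Sigma_i=e^{-i\theta}\tilde\Sigma_i$, so that $\tilde\Sigma_i$ is
constant when $\varepsilon=0$. At fixed $\tilde\Sigma_i$, the shift
$\theta\to\theta+\pi$ is exactly the inversion. In these variables the
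equations are therefore \emph{$\pi$-periodic in $\theta$}.

Collect the orbital angular momentum, $\vec S_i\cdot\hat L$, and
$\tilde\Sigma_i$ into a vector $I$. Let $w$ be the complex amplitude of radial
oscillation, normalized by $\Omega=\Omega_c(I)[1+2\re w+O(|w|^2)]$. By (ii),
\begin{equation}
I'=\varepsilon f_1,\qquad w'=ik(I)\,w+O(|w|^2)+\varepsilon f_2,
\label{eq:eom}
\end{equation}
where $f_1$ and $f_2$ are smooth in $(I,w,\theta,\varepsilon)$ and
$\pi$-periodic in $\theta$.

\subsubsection{Removing the noneccentric motion}

Choose integers $n,m\ge1$ and set $N=n+m$. Measure $\theta$ from the center of
the window, and sample the trajectory every quarter orbit:
\begin{equation}
y_j=-\frac{3}{10}\frac{u(j\pi/2)}{\bar u},\qquad
j=\pm\tfrac12,\dots,\pm(N+\tfrac12).
\end{equation}
Here $u=\Omega^{-5/3}$ and $\bar u$ is the mean of the samples. The prefactor
makes the eccentric part of $y$ equal to $\re w$. The power $-5/3$ is a
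convenience, since it makes $u$ linear in $\theta$ for a quadrupole-driven
inspiral. Define
\begin{equation}
(Dy)_j=\tfrac12(y_{j+1}-y_{j-1}),\qquad g=D^ny,
\end{equation}
and write $\beta=\pi k/2$, $c=\cos\beta$, $s=\sin\beta$. The operator $D$
compares points half an orbit apart. It does not increase the maximum norm, and
$De^{i\beta j}=is\,e^{i\beta j}$.

\result{1} \emph{Under (i) and (ii), there is a $\pi$-periodic function
$W(I,\theta,\varepsilon)=O(\varepsilon)$ such that $\xi=w-W$ is a free
oscillation,
\begin{equation}
\xi'=ik\xi+O(\varepsilon^{n+1}+\varepsilon|\xi|+|\xi|^2).
\label{eq:xi}
\end{equation}
With $z=\xi(0)$ and $e=|z|$,}
\begin{equation}
g_j=\re\big[(is)^nz\,e^{i\beta j}\big]+O(\varepsilon^n+\varepsilon e+e^2).
\label{eq:g}
\end{equation}

The surface $\xi=0$ is the quasicircular inspiral, including all of its
spin-induced oscillations.

\prf Insert $w=W=\sum_{l=1}^n\varepsilon^lW_l(I,\theta)$ into
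Eq.~\eqref{eq:eom}. At order $\varepsilon^l$, the combination
$\partial_\theta W_l-ikW_l$ must equal a $\pi$-periodic function built from
lower orders. Since $e^{i\pi k}\ne1$, there is a unique $\pi$-periodic
solution. Subtracting gives Eq.~\eqref{eq:xi}.

Let $I_*$ solve $I_*'=\varepsilon f_1(I_*,W,\theta,\varepsilon)$ with
$I_*(0)=I(0)$, and let $u_*(I,\theta,\varepsilon)$ be the value of $u$ at
$w=W$. On the fixed window, Gronwall's inequality gives
\begin{equation*}
u=u_*(I_*,\theta,\varepsilon)-\tfrac{10}{3}\bar u\re(ze^{ik\theta})
+O(\varepsilon^{n+1}+\varepsilon e+e^2).
\end{equation*}
In half an orbit $I_*$ changes by $\varepsilon f_3(I_*,\theta,\varepsilon)$,
with $f_3$ smooth and $\pi$-periodic. For any smooth $\pi$-periodic $Y$, the
half-orbit difference is then
\begin{equation*}
Y(I_*+\varepsilon f_3,\theta+\pi,\varepsilon)-Y(I_*,\theta,\varepsilon)
=\varepsilon Y_1(I_*,\theta,\varepsilon),
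\end{equation*}
with $Y_1$ again smooth and $\pi$-periodic. By induction
$D^nu_*=O(\varepsilon^n)$, and Eq.~\eqref{eq:g} follows. \done

One operation thus removes the inspiral and the spin-induced oscillations of
every PN order. Without parity we would have to take differences over whole
orbits. That would multiply the signal by $\sin^n\pi k$, which vanishes in the
Newtonian limit, whereas $s^n$ tends to one.

\subsubsection{Formula for the eccentricity}

For sequences indexed by $l=-m,\dots,m$, define the symmetric bilinear form
\begin{equation}
\langle f,h\rangle=\frac{2}{4^m}\sum_{l=-m}^m(-1)^l\binom{2m}{m+l}f_l\,h_{-l}.
\end{equation}
For $m=1$, $\langle f,f\rangle=f_0^2-f_1f_{-1}$ is the Teager--Kaiser
energy~\cite{Kaiser}. By the binomial theorem,
\begin{equation}
\langle e^{i\beta_1l},e^{i\beta_2l}\rangle
=2\sin^{2m}\!\big[(\beta_1-\beta_2)/2\big].
\label{eq:symbol}
\end{equation}
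Put $g^\pm_l=g_{l\pm1/2}$ and
\begin{equation}
P=\tfrac12\big(\langle g^+,g^+\rangle+\langle g^-,g^-\rangle\big),\qquad
X=\langle g^+,g^-\rangle.
\end{equation}
For the sinusoid in Eq.~\eqref{eq:g}, Eq.~\eqref{eq:symbol} gives
$P=e^2s^{2N}$ and $X=cP$.

Fix a bound $c_*<1$ on $|c|$. For example, $c_*=\cos(3\pi/8)$ covers
$3/4<k<5/4$. Let $\hat c$ be the point of $[-c_*,c_*]$ nearest to $X/P$. Our
estimator is
\begin{equation}
\boxed{\;\hat e=\sqrt{P}\,\big(1-\hat c^2\big)^{-N/2}\;}
\label{eq:est}
\end{equation}
with $\hat e=\hat c=0$ if $P\le0$. It uses $2N+2$ samples spanning $(2N+1)/4$
orbits. It involves no search, no starting value, and no time derivative of
$\Omega$.

\subsubsection{Updating the initial data}

For the update we use the linear measurement
\begin{equation}
v=\tfrac12(g_{-1/2}+g_{1/2})+\tfrac i2(g_{-1/2}-g_{1/2}).
\end{equation}
For the sinusoid in Eq.~\eqref{eq:g}, $z=\mathcal Lv$, where
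\begin{equation}
\mathcal Lv=(is)^{-n}\Big[\frac{\re v}{\cos(\beta/2)}
+\frac{i\im v}{\sin(\beta/2)}\Big].
\end{equation}
This real-linear map has norm
\begin{equation}
\ell=s^{-n}\sqrt{2/(1-|c|)}.
\end{equation}
The amplitude and phase of $\mathcal Lv$ can be used in Eq.~\eqref{eq:old}.
However, $v$ stays smooth through $e=0$, where the frequency in
Eq.~\eqref{eq:fit} is undefined. This lets us measure the response to the
initial data directly.

Write $\mathbf p=(\dot r_0,\Omega_0)$, and regard $v$ as a real two-vector.
Evolve a first guess $\mathbf p_0$ and two neighbors
$\mathbf p_0+\mathbf h_{1,2}$, which can be run concurrently. Let $\mathsf U$
have columns $\mathbf h_i$, and let $\mathsf V$ have columns
$v(\mathbf p_0+\mathbf h_i)-v(\mathbf p_0)$. Keeping the same window in
$\theta$, iterate
\begin{equation}
\mathbf p_{i+1}=\mathbf p_i-\mathsf U\mathsf V^{-1}v(\mathbf p_i).
\label{eq:new}
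\end{equation}
This step needs neither the radial frequency nor any PN formula.

\section{Robustness Analysis}
\label{sec:robust}

\subsection{Dependence on the window and on noise}

We allow the amplitude and frequency of the eccentric oscillation to drift in
any smooth way:
\begin{equation}
y_j=B_j+e\,\alpha(\varepsilon j)
\cos\Big(\psi+\int_0^j\tilde\beta(\varepsilon\tau)\,d\tau\Big),
\label{eq:signal}
\end{equation}
with $\alpha(0)=1$ and $\tilde\beta(0)=\beta$. Let
$b=\varepsilon\tilde\beta_1$ be the change of frequency per sample, where
$\tilde\beta_1$ is the slope of $\tilde\beta$ at zero. The sequence $B$
contains everything else, including numerical error. We assume only that
$|(D^nB)_j|\le\delta$ for $|j|\le m+\frac12$.

For nonprecessing binaries, Eq.~\eqref{eq:eom} linearized about the inspiral
has slowly varying coefficients and simple eigenvalues $0,\pm ik$. The WKB
expansion~\cite{Wasow} then gives the form~\eqref{eq:signal} to any order in
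$\varepsilon$. By Result~1, $\delta$ is $O(\varepsilon^n+e^2)$ plus noise. For
precessing binaries $\delta$ must also include sidebands at $k\pm2$, of size
$O(\varepsilon e)$. The normalization by $\bar u$ contributes only a
$\psi$-independent factor $1+O(\varepsilon^2)$ and an $O(e^2)$ error.

\result{2} \emph{Let $|c|<c_*$ and let $\varepsilon$ be sufficiently small.
Then for all $e\ge0$, $\psi$, and $\delta$,
\begin{equation}
\hat e=e\Big[H+R\cos\Big(2\psi-\frac{m\pi}{2}\Big)
+O(\varepsilon^{m+1})\Big]+\mathcal E,
\label{eq:main}
\end{equation}
where $|\mathcal E|\le K\delta$ and $H=1+O(\varepsilon^2)$ is independent of
$\psi$. The constants are
\begin{align}
R&=(-1)^n\big(N+\tfrac12\big)(2m-1)!!\;c\,\Big(\frac{b}{2s^2}\Big)^m,
\label{eq:R}\\
K&=\frac{\sqrt2\,\kappa}{s_*^N}\Big(1+\frac{Nc_*}{1-c_*}\Big),
\label{eq:K}
\end{align}
with $s_*^2=1-c_*^2$, $q=s_*^{-m}\sqrt{1+c_*^{2m}}$, and
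$\kappa=q+\sqrt{q^2+1}$. The threshold on $\varepsilon$ and the implied
constants do not depend on $e$, $\psi$, or $\delta$.}

The ripple is thus $O(\varepsilon^m)$, compared with $O(\varepsilon)$ in
Eq.~\eqref{eq:fitripple}. No signal-to-noise threshold appears, so the estimate
cannot fail as the eccentricity sinks into the noise.

\prf First take $B=0$. Then $g=e\re(e^{i\psi}G)$, where $G=D^nZ$ and
$Z_j=\alpha(\varepsilon j)\exp(i\int_0^j\tilde\beta)$. Taylor expansion to any
finite order gives
\begin{equation*}
Z_j=e^{i\beta j}\sum_\nu\varepsilon^\nu p_\nu(j).
\end{equation*}
Here $p_\nu$ is a polynomial of degree at most $2\nu$, whose $j^{2\nu}$
coefficient is $(i\tilde\beta_1/2)^\nu/\nu!$. Applying $D$ preserves this form
and multiplies that coefficient by $is$. For signs $\sigma,\sigma'$ it follows
that
\begin{equation*}
G^\sigma_lG^{\sigma'}_{-l}=(is)^{2n}e^{i\beta(\sigma+\sigma')/2}
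\sum_\nu\varepsilon^\nu\tilde p_\nu(l),
\end{equation*}
where $\tilde p_\nu$ has degree at most $2\nu$ and $l^{2\nu}$ coefficient
$(i\tilde\beta_1)^\nu/\nu!$.

The weights $(-1)^l\binom{2m}{m+l}$ annihilate polynomials of degree below $2m$
and send $l^{2m}$ to $(-1)^m(2m)!$. All orders $\nu<m$ therefore cancel, and
\begin{align*}
\langle G^\sigma,G^{\sigma'}\rangle={}&2(is)^{2n}e^{i\beta(\sigma+\sigma')/2}
(2m-1)!!\Big(\frac{-ib}{2}\Big)^m\\
&+O(\varepsilon^{m+1}).
\end{align*}
We also have, with a bar for complex conjugation,
\begin{equation*}
\langle g^\sigma,g^{\sigma'}\rangle=\tfrac12e^2\re\big[
\langle G^\sigma,\bar G^{\sigma'}\rangle
+e^{2i\psi}\langle G^\sigma,G^{\sigma'}\rangle\big].
\end{equation*}
Up to $O(e^2\varepsilon^{m+1})$, the $\psi$-dependent parts of $X$ and $P$ are
thus $e^2s^{2N}\varrho$ and $e^2s^{2N}c\varrho$, where
\begin{equation*}
\varrho=(-1)^n(2m-1)!!\,(b/2s^2)^m\cos(2\psi-m\pi/2).
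\end{equation*}
They shift $\hat c$ by $s^2\varrho$. They shift $\ln\hat e$ by
$\frac12c\varrho+Nc\varrho$, which gives Eq.~\eqref{eq:R}.

The reflection $j\to-j$ leaves $P$ and $X$ unchanged, and it is equivalent to
$(\varepsilon,\psi)\to(-\varepsilon,-\psi)$. The $\psi$-independent parts of
$P$ and $X$ are therefore even in $\varepsilon$. Inserting these parts into
Eq.~\eqref{eq:est} defines $eH$, and so $H=1+O(\varepsilon^2)$.

Now restore $B$. Denote the quantities for $B=0$ by $g_0^\pm$, $P_0=Q_0^2$, and
$X_0=c_0Q_0^2$. Define the norm
\begin{equation*}
\|f\|^2=\frac{2}{4^m}\sum_l\binom{2m}{m+l}f_l^2,
\end{equation*}
so that $|\langle f,h\rangle|\le\|f\|\,\|h\|$. At $\varepsilon=0$ a direct sum
gives $\|g_0^\pm\|^2\le e^2s^{2n}(1+c^{2m})$, while $Q_0=es^N$. Since $|c|<c_*$,
continuity gives $\|g_0^\pm\|\le qQ_0$ and $|c_0|\le c_*$ for small
$\varepsilon$. This is uniform in $\psi$ and, by homogeneity, in $e$. The
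contribution of $B$ to $g^\pm$ has norm at most $\Delta=\sqrt2\delta$. Hence
\begin{equation*}
|P-Q_0^2|,\ |X-c_0Q_0^2|\ \le\ E\equiv2qQ_0\Delta+\Delta^2.
\end{equation*}
With $Q=\sqrt{\max(P,0)}$, we claim that
\begin{equation}
|Q-Q_0|\le\kappa\Delta,\qquad Q_0|\hat c-c_0|\le(1+c_*)\kappa\Delta.
\label{eq:claim}
\end{equation}

If $Q_0\le\kappa\Delta$, the first bound follows from
$0\le Q\le Q_0+q\Delta$, and the second from $|\hat c-c_0|\le2c_*$.

If $Q_0>\kappa\Delta$, the identity $\kappa=2q+1/\kappa$ gives
$E\le\kappa Q_0\Delta$. Then $P>0$ and $|Q-Q_0|\le E/Q_0\le\kappa\Delta$.
Moreover $\hat c$ lies between $c_0$ and $X/P$. If $\hat c>c_0$, then
$X\ge\hat cP$, and
\begin{equation*}
Q_0^2(\hat c-c_0)\le\hat c\,(Q_0^2-P)+(X-c_0Q_0^2)\le(1+c_*)E.
\end{equation*}
The case $\hat c<c_0$ is symmetric. This proves Eq.~\eqref{eq:claim}.

Finally, on $[-c_*,c_*]$ the function $\Gamma(c)=(1-c^2)^{-N/2}$ is at most
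$s_*^{-N}$, and its slope is at most $Nc_*s_*^{-N-2}$ in magnitude. Applying
Eq.~\eqref{eq:claim} to
\begin{equation*}
\mathcal E=(Q-Q_0)\Gamma(\hat c)+Q_0[\Gamma(\hat c)-\Gamma(c_0)]
\end{equation*}
gives Eq.~\eqref{eq:K}. \done

\subsection{Lowest eccentricity and number of iterations}

The constant $K$ is generous because it covers an unknown frequency at every
signal strength. For a known frequency the linear measurement is nearly
optimal.

\result{3} \emph{Let $y=B+\re(ze^{ik\theta})$ with $k$ known. If
$|D^nB|\le\delta$, then $|\mathcal Lv-z|\le\ell\delta$. No estimator can
guarantee an error below $\delta$, even if it sees $y(\theta)$ for all $\theta$
and knows that $|B|\le\delta$.}

\prf Since $|v|^2=\frac12(g_{1/2}^2+g_{-1/2}^2)$, the contribution of $B$ to
$v$ is at most $\delta$. This gives the upper bound. For the lower bound, the
data $y\equiv0$ arise from both $z=\pm\delta$, with $B=\mp\delta\cos k\theta$.
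Any estimate misses one of these values by at least $\delta$. \done

For $n=3$ and $0.8\le k\le1.2$ we have $\ell<2$. Eight samples spanning $1.75$
orbits are then within a factor of two of the best worst-case accuracy
available from a window of any length.

The lower bound also applies to the whole reduction loop. Two families of
binaries whose values of $z$ differ by $2\delta$ at every $\mathbf p$ can
produce identical data. No procedure can therefore guarantee a final
eccentricity below $\delta$.

To analyze Eq.~\eqref{eq:new}, assume that the state after junk radiation
depends smoothly on $\mathbf p$. Assume also that $z(\mathbf p_*)=0$ for some
$\mathbf p_*$, with invertible Jacobian $\mathsf J$. Then
$\zeta=\mathsf J(\mathbf p-\mathbf p_*)$ equals $z$ up to $O(e^2)$. By Taylor's
theorem, in some disk $|\zeta|\le\mathcal R$,
\begin{equation}
v=\mathsf G\zeta+d,\qquad|d|\le\Lambda|\zeta|^2+\delta,
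\label{eq:model}
\end{equation}
for a constant $\Lambda$. By Result~1,
$\mathsf G=\mathcal L^{-1}+O(\varepsilon)$, and $\delta$ is $O(\varepsilon^n)$
plus numerical error. Drift and spin sidebands are linear in $\zeta$ and are
absorbed into $\mathsf G$, so what follows includes precessing binaries. Put
$\ell_G=\|\mathsf G^{-1}\|=\ell+O(\varepsilon)$.

\result{4} \emph{Suppose the three starting runs lie in
$|\zeta|\le\mathcal R$. Let $\sigma$ be the smallest singular value of
$\mathsf{JU}$, and suppose
\begin{equation}
\rho\equiv2\sqrt2\,\ell_G(\Lambda\mathcal R^2+\delta)/\sigma\le1/7.
\end{equation}
Then $\mathsf V$ is invertible, and the iterates of Eq.~\eqref{eq:new} obey}
\begin{equation}
|\zeta_i|\le(2\rho)^i|\zeta_0|+\tfrac53\ell_G\delta.
\label{eq:conv}
\end{equation}

\prf By Eq.~\eqref{eq:model}, $\mathsf V=\mathsf{GJU}+\mathsf E$, where each
column of $\mathsf E$ has length at most $2(\Lambda\mathcal R^2+\delta)$. Thus
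$\mathsf V=\mathsf G(1+\mathsf F)\mathsf{JU}$, where
$\mathsf F=\mathsf G^{-1}\mathsf E(\mathsf{JU})^{-1}$ has norm at most $\rho$.
So $\mathsf V$ is invertible, and Eq.~\eqref{eq:new} becomes
\begin{equation*}
\zeta_{i+1}=(1+\mathsf F)^{-1}(\mathsf F\zeta_i-\mathsf G^{-1}d_i).
\end{equation*}
Since $\sigma\le2\mathcal R$, we have
$\ell_G(\Lambda\mathcal R^2+\delta)\le\rho\mathcal R/\sqrt2$. For
$|\zeta_i|\le\mathcal R$ it follows that
\begin{align*}
|\zeta_{i+1}|&\le\tfrac76\big[(1+2^{-1/2})\rho|\zeta_i|+\ell_G\delta\big]\\
&\le2\rho|\zeta_i|+\tfrac76\ell_G\delta\le\mathcal R.
\end{align*}
Summing the geometric series and using $\frac76\cdot\frac75<\frac53$ gives
Eq.~\eqref{eq:conv}. \done

Choose the two steps so that $\sigma$ and $\mathcal R$ are comparable to the
starting eccentricity $e_0$. If $\delta\lesssim e_0^2$, then $\rho=O(e_0)$, and
$i$ updates leave an eccentricity $O(e_0^{i+1}+\delta)$. Each update gains a
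power of $e_0$, whereas Eq.~\eqref{eq:old} gains a fixed factor. The better
first guesses of Ref.~\cite{Tommasini} would therefore also increase the rate
of convergence. The limiting eccentricity is within a factor $\frac53\ell_G$ of
the lower bound, about $3.3$ for $n=3$ and $k=0.8$. The price is two extra
runs, which is justified only for tight tolerances.

\subsection{An analytic example}

To show the size of each term, take an equal-mass nonspinning binary at
$x=(M\Omega)^{2/3}=0.06$. Through 1.5PN order~\cite{Blanchet},
\begin{equation*}
\lambda\equiv\frac{\dot\Omega}{\Omega^2}=\frac{24}{5}x^{5/2}F,\qquad
F=1-\frac{487}{168}x+4\pi x^{3/2},
\end{equation*}
so $\lambda=4.3\times10^{-3}$. We approximate $k$ by $\sqrt{1-6x}=0.8$. Since
$x'=\frac23x\lambda$, we find
$b=-(\pi/2)^2\,2x\lambda/k=-1.6\times10^{-3}$.

The inspiral contributes at most $(\pi/2)^n\max|d^ny/d\theta^n|$ to $\delta$.
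From $u'\propto F$ and $u'/u=-\frac53\lambda$, the third derivative at the
window center is
\begin{equation*}
y'''=\frac29\lambda^3\Big[\frac{5F_1}{2F}+\frac{F_1^2}{F^2}
+\frac{F_2}{F}\Big]\approx9\times10^{-9},
\end{equation*}
where $F_l=(x\,d/dx)^lF$. One more derivative gives the value for $n=4$.

Table~\ref{tab} collects the results. At comparable window length, $m=1$ gives
a ripple similar to that of the fit, now with no search and with an error
bound. Half an orbit more reduces the leading ripple to about $1/500$ of that
of the fit. For $n=3$, the inspiral contributes about $10^{-7}$ to the limiting
eccentricity in Eq.~\eqref{eq:conv}.

\begin{table}[t]
\caption{Leading analytic error terms at $x=0.06$; these are not simulation
results. The entry for the fit is the long-window amplitude $\gamma/2$ from
Eq.~\eqref{eq:fitripple}. The constant $K$ is rounded up and refers to
$3/4<k<5/4$. The last column is the contribution of the inspiral to $\delta$.}
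\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Method & Orbits & Relative ripple & $K$ & $\delta$\\ \hline
Eq.~\eqref{eq:fit} & $\sim2$ & $2\times10^{-3}$ & -- & --\\
$n=3$, $m=1$ & 2.25 & $1\times10^{-3}$ & 19 & $3\times10^{-8}$\\
$n=3$, $m=2$ & 2.75 & $4\times10^{-6}$ & 24 & $3\times10^{-8}$\\
$n=4$, $m=2$ & 3.25 & $5\times10^{-6}$ & 30 & $1\times10^{-9}$
\end{tabular}
\end{ruledtabular}
\end{table}

The ripple is not the total error. Once it is this small, the term $K\delta$
dominates Eq.~\eqref{eq:main}, and $\delta$ has three further sources.

The second harmonic of the eccentric motion contributes about
$\frac{13}{12}e^2|\sin\pi k|^n$, using its Newtonian amplitude.

Spin-spin oscillations have amplitude at most $x^2/8$ in $y$ at leading order.
Their frequency is $2(\Omega-\Omega_p)$, with $\Omega_p/\Omega=7x/8$ for equal
masses~\cite{Buonanno}. They contribute $(x^2/8)\sin^n(\pi\Omega_p/\Omega)$,
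which is $2\times10^{-6}$ for $n=3$ and maximal in-plane spins. Rescaling
$\theta$ by $1-\Omega_p/\Omega$ removes this term. Result~1 still applies,
because the factor is $1+O(\varepsilon)$.

Numerical error contributes at most $\frac12\max|\delta\Omega/\Omega|$ to first
order, and may well be the largest term in practice.

\section{Conclusion}
\label{sec:conc}

We have shown that the eccentricity of a nearly circular binary can be read
from ten to fourteen values of its orbital frequency. Relative to the algorithm
of Ref.~\cite{HST}, the improvements are these:
\begin{enumerate}
\item The number of nonlinear parameters falls from three to zero, so there are
no initial guesses, local minima, or failures of a fit to converge.
\item The inspiral and all spin-induced oscillations are removed to order
$\varepsilon^n$, for any $n$, without modeling them.
\item The window dependence caused by drifting amplitude and frequency falls
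from order $\varepsilon$ to order $\varepsilon^m$, for any $m$. All other
errors obey an explicit bound that holds down to $e=0$.
\item The reduction loop converges at a proven rate, to within a constant
factor of the lowest eccentricity that any method can guarantee.
\end{enumerate}

These results have limits. The expansions in $\varepsilon$ are asymptotic, and
each added order costs half an orbit. Optimality refers to errors for which
only a bound is known. If the data obey Eq.~\eqref{eq:fit} exactly apart from
dense white noise, a converged fit averages over more points and should have a
smaller variance. Gauge transients count toward $\delta$, and the eccentricity
we control is that of the coordinate trajectory. Repeating the catalog test of
Ref.~\cite{HST} is needed to establish $\delta$ for a given code.

The method may extend to larger eccentricities. With $u=\Omega^{1/2}$, the
variable used in Ref.~\cite{Mora}, a Kepler ellipse of any eccentricity is
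exactly a constant plus a sinusoid in $\theta$. We have not analyzed the
relativistic corrections in that regime. Nothing in the derivation is specific
to black holes, so it also applies to binaries with neutron stars whenever
assumptions (i) and (ii) hold.

\end{document}
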